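# The exact complexity of finite-state controller synthesis for POMDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junges et al. proved that synthesising a randomised controller with $k$ memory nodes for a POMDP, with $k$ in unary, is polynomial-time equivalent to parameter synthesis for *simple* parametric Markov chains. These problems have strict thresholds, and their exact complexity was left open. We prove that they are $\exists\mathbb R$-complete, so the equivalence extends to all parametric Markov chains. With $k$ in binary, controller synthesis is complete for succ-$\exists\mathbb R$, the exponential analogue of $\exists\mathbb R$. Both hardness results hold with two actions and one observation. For binary $k$, it is also NEXP-hard to distinguish value $1$ from value at most $\varepsilon$.

## 1. Problems and results

A POMDP has finitely many states and actions, an initial state, rational transition probabilities written in binary, and a map from states to observations. It is *blind* if it has one observation. It is *acyclic* if its only cycles are self-loops at absorbing states.

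A *$k$-FSC* has $k$ nodes, one of them initial. In node $m$, on observation $z$, it draws an action $a$ from a distribution depending on $(m,z)$. It then draws its next node from a distribution depending on $(m,z,a)$.

We study the problems of [1].

- **∃k-FSC.** Given a POMDP, goal and bad states, a rational $\lambda$, and $k$, does some $k$-FSC reach the goal, avoiding bad states, with probability $>\lambda$?
- **∃INST.** Given a parametric Markov chain (pMC), whose transition probabilities are polynomials in real parameters, is there an instantiation that is a Markov chain and has reach-avoid probability $>\lambda$?

A pMC is *simple* if every non-constant transition probability is $x$ or $1-x$ for a parameter $x$.

The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the existential theory of the reals (ETR). The class succ-$\exists\mathbb R$ of van der Zander, Bläser and Liśkiewicz is defined likewise from ETR sentences described by circuits. It lies between NEXP and EXPSPACE [9]. All reductions are many-one.

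### Previous results

The main theorem of [1] says that four problems are polynomial-time equivalent: ∃k-FSC with unary $k$, ∃1-FSC, its restriction to simple POMDPs, and ∃INST for simple pMCs. That paper asks whether ∃INST reduces to ∃k-FSC, and answers this only for simple pMCs.

Vlassis, Littman and Barber [2] showed that optimising a small stochastic controller is NP-hard, square-root-sum-hard and in PSPACE. The strongest results I know are due to Winkler, Junges, Pérez and Katoen [3]. They prove $\exists\mathbb R$-completeness for the *non-strict* threshold $\ge\lambda$. In POMDP terms, their reduction has $k=1$ and unboundedly many observations. For the strict problems above they prove NP-hardness and membership in $\exists\mathbb R$, leaving the gap open.

With constant memory, almost-sure and limit-sure reachability are NP-complete [4, 5]. Bovy et al. [6] recently obtained $\exists\mathbb R$-completeness for a different objective, the worst case over several POMDPs, with polynomially bounded memory.

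For binary $k$ I know of no previous completeness result. Lower bounds are inherited from problems in which exponential memory suffices: PSPACE-hardness from finite horizons [7], and EXPTIME-hardness for almost-sure reachability [8].

### New results

**Theorem 1.** ∃INST, and ∃k-FSC with unary $k$, are $\exists\mathbb R$-complete. Hardness holds in each of these cases:

- (a) simple acyclic pMCs with at most four parametric transitions on each path;
- (b) any fixed $k\ge1$, on acyclic POMDPs with two actions;
- (c) blind acyclic POMDPs with two actions.

**Theorem 2.** With binary $k$, ∃k-FSC is succ-$\exists\mathbb R$-complete. Hardness holds in each of these cases:

- (a) acyclic POMDPs with two actions and two observations;
- (b) blind POMDPs with two actions.

**Theorem 3.** Fix a rational $\varepsilon\in(0,1)$. With binary $k$, two actions and two observations, it is NEXP-hard to distinguish the following cases:

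- some deterministic $k$-FSC reaches the goal with probability $1$;
- every $k$-FSC reaches it with probability at most $\varepsilon$.

Almost-sure and limit-sure reachability under $k$-FSCs with binary $k$ are NEXP-complete.

Theorem 1 closes the gap in [3] and adds unrestricted ∃INST to the equivalence of [1]. Since $\exists\mathbb R\ne$ succ-$\exists\mathbb R$ [9], Theorem 2 shows unconditionally that the equivalence fails for binary $k$.

The resulting classification is below. Every entry is a completeness result, already for two actions.

| POMDPs | unary $k$ | binary $k$ |
|---|---|---|
| blind and acyclic | $\exists\mathbb R$ | $\exists\mathbb R$ |
| blind | $\exists\mathbb R$ | succ-$\exists\mathbb R$ |
| acyclic, two observations | $\exists\mathbb R$ | succ-$\exists\mathbb R$ |
| arbitrary | $\exists\mathbb R$ | succ-$\exists\mathbb R$ |

The reductions for Theorems 1 and 2 use $\lambda=1/2$. All except 2(b) also work for $\ge\lambda$. I do not determine the complexity of the non-strict version of 2(b).

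**Methods.** There are two main steps. Lemma 4 turns a system of equations into a single strict inequality. Lemma 5 forces a randomised controller to spend all its memory on a prescribed task, with no approximation error in the resulting value bound. The POMDP can then use the controller's memory as a work tape.

Three ingredients are borrowed: repeated squaring to produce tiny numbers (see [13]), Chonev's encoding of polynomials by Markov chains [14], and the checking of one secretly chosen tape cell, familiar from games of incomplete information [15].

## 2. Cited facts and upper bounds

**(F1)** [11] It is $\exists\mathbb R$-complete to decide whether equations of the forms $x=1$, $x+y=z$ and $xy=1$ have a common solution with all variables in $[1/2,2]$. Substituting $x=(1+3\xi)/2$, we regard an instance as asking for a common zero in $[0,1]^N$ of polynomials of the forms
$$3\xi-1,\qquad 1+3\xi+3\xi'-3\xi'',\qquad (1+3\xi)(1+3\xi')-4 .$$

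**(F2)** [12, main theorem, specialised to the cube] Let $N\ge2$. Let $g\in\mathbb Z[\xi_1,\dots,\xi_N]$ have degree at most an even number $d\ge2$ and coefficients of absolute value at most $H$. If the minimum of $g$ on $[0,1]^N$ is positive, it is at least
$$\bigl(2^{4-N/2}\max(H,6N)\,d^N\bigr)^{-N2^Nd^N}.$$

**(F3)** The classes $\exists\mathbb R$ and succ-$\exists\mathbb R$ equal nondeterministic polynomial and exponential time, respectively, on the real RAM [10, 9]. By padding, a language is in succ-$\exists\mathbb R$ exactly when it reduces to ETR in time $2^{\mathrm{poly}}$.

**Upper bounds.** Membership in $\exists\mathbb R$ is known [3]. Here is an encoding that covers general pMCs. Ask for parameter values that make the transition matrix $P$ stochastic, and for numbers $v_s\in[0,1]$ and $\rho_s\in\mathbb R$, such that:

- $v_{\rm init}>\lambda$, and $v_s=0$ at bad non-goal states;
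- each non-goal state $s$ with $v_s>0$ satisfies $v_s\le\sum_{s'}P(s,s')v_{s'}$;
- each such $s$ has a successor $s'$ with $P(s,s')>0$, $v_{s'}>0$ and $\rho_{s'}<\rho_s$.

The last condition makes the chain leave the non-goal states with $v_s>0$ almost surely. Hence $v$ is a lower bound on the reach-avoid probabilities. Conversely, in a yes-instance the true probabilities and the lengths of shortest successful paths satisfy the conditions.

The product of a POMDP with an unknown $k$-FSC is a pMC of size polynomial in $k$ and the POMDP. With (F3), this proves the upper bounds in Theorems 1 and 2.

In a blind acyclic POMDP with state set $S$, the value of a controller is an average of the values of action words of length $|S|$. A best word can be played with $|S|$ nodes. So $k$ can be replaced by $\min(k,|S|)$, which gives the upper bound in the top right entry of the table.

## 3. From equations to one strict inequality

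Fix a finite list of integer polynomials, called *shapes*.

**Lemma 4.** There is an integer $c$, depending only on the shapes, with the following property. Let $(f_j)$ be at most $N$ polynomials in $N\ge2$ variables, each obtained by substituting variables into a shape. Put $p=cN$. Add variables $y_0,\dots,y_p$ and polynomials
$$g_0=2y_0-1,\qquad g_i=y_i-y_{i-1}^2\quad(1\le i\le p).$$
Write $(h_j)$ for the enlarged system, $x$ for all its variables, and $x_*=y_p$.

- **(Y)** If the $f_j$ have a common zero in the unit cube, then the $h_j$ have a common zero in the unit cube with $x_*>0$.
- **(N)** Otherwise, every $x$ in the unit cube satisfies $\sum_j|h_j(x)|>0$ and $x_*\le2\sum_j|h_j(x)|$.

*Proof.* Let $\eta_i=2^{-2^i}$. For (Y), take $y_i=\eta_i$.

In case (N), the polynomial $\sum f_j^2$ is positive on the cube. It has bounded degree and coefficients $O(N)$. By (F2), for a suitable $c$ it is at least $\eta_p$ there. Thus $\sum|f_j|\ge\sqrt{\eta_p}\ge\eta_p>0$.

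We have $|y_0-\eta_0|\le|g_0|$. Since $0\le y_{i-1}\le1$, we also have
$$|y_i-\eta_i|\le|g_i|+(1+\eta_{i-1})\,|y_{i-1}-\eta_{i-1}|.$$
As $\prod_{i\ge0}(1+\eta_i)=2$, induction gives $|y_p-\eta_p|\le2\sum|g_i|$. Therefore
$$x_*\le\eta_p+2\sum|g_i|\le2\sum|h_j|.\qquad∎$$

**Proof of Theorem 1(a).** Apply Lemma 4 to an instance of (F1). Let $M$ be the number of polynomials $h_j$, and put
$$P(x)=x_*^2-5M\sum_jh_j(x)^2. \tag{1}$$
This polynomial has degree at most four. In a yes-instance it is positive somewhere on the cube. In a no-instance, Cauchy–Schwarz gives $x_*^2\le4M\sum h_j^2$. Since $\sum h_j^2>0$, the polynomial $P$ is then negative on the whole cube.

Write $P=\frac1I\sum_{i=1}^Ic_i\mu_i$ with monomials $\mu_i$, and let $B=\max|c_i|$. The pMC chooses $i$ uniformly. For each factor $x_u$ of $\mu_i$, counted with multiplicity, it tosses a coin of bias $x_u$. If all tosses give $1$, it enters the goal with probability $(1+c_i/B)/2$. Otherwise it enters the goal with probability $1/2$. The remaining probability goes to a sink.

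The goal probability is $1/2+P(x)/(2B)$. ∎

## 4. Forcing the use of memory

From now on the actions are $0$ and $1$. Fix a rational $\gamma\in(0,1)$.

An *environment* $V$ is a POMDP with an initial distribution and rational rewards $r(s,a)$. Its value under a controller $F$ is
$$J_V(F)=\mathbb E\sum_{t\ge0}\gamma^tr(s_t,a_t).$$
To *halt* is to enter an absorbing state with reward zero. An environment has *horizon* $T$ if it halts after step $T$ at the latest. We give such an environment a clock, which makes it acyclic.

A *protocol* over an observation set $Z$ consists of a finite set $Q$, a state $q_0\in Q$, and a partial map $\delta:Q\times Z\times\{0,1\}\to Q$. Action $a$ is *legal* at $(q,z)$ if $\delta(q,z,a)$ is defined. At least one action must always be legal. Along a run we put $q_{t+1}=\delta(q_t,z_t,a_t)$ for as long as the actions are legal. We require three properties.

- **Separation.** There is a word $v\in Z^L$ such that no action word is legal along $v$ from two different states.
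- **Testing.** There is a POMDP, the *tester*, that emits independent uniform observations until it raises an *alarm* and halts. Alarms are determined by its state and the current action. It never raises an alarm before the first illegal action. Given any observation–action history ending with the first illegal action, it raises the alarm at that step with probability at least $1/\nu$.
- **Entry.** There is a pair $(q^\circ,z^\circ)$ from which every legal action leads to $q_0$.

The set $Q$ may be exponentially larger than the tester.

A controller is *faithful* if it has node set $Q$, starts in $q_0$, plays only legal actions, and updates its node by $\delta$. Where both actions are legal, it may randomise arbitrarily.

**Lemma 5 (forcing).** Let $k=|Q|$, and let $V$ be an environment over $Z$. Assume one of the following.

- **(i)** $V$ has horizon $T$. For each $q\in Q$, some observation word of length at most $T$ leads from $q_0$ to $q$, whichever legal actions are played.
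- **(ii)** $|Z|=1$, and $V$ pays nothing at any time $t$ at which $a_0,\dots,a_t$ are legal and $\{q_0,\dots,q_t\}\ne Q$. In this case put $T=0$ in the bounds below.

Then one can construct an environment $V^+$ over $Z$, in time polynomial in $L$, $T$, $\nu$ and the sizes of $V$ and the tester, with these properties.

1. $J_{V^+}(F)=J_V(F)$ for every faithful $F$.
2. In case (i), every $k$-FSC $F$ satisfies $J_{V^+}(F)\le J_V(F')$ for some faithful $F'$. Moreover, $V^+$ has horizon $T+L$.
3. In case (ii), every $k$-FSC $F$ satisfies $J_{V^+}(F)\le\max\{0,J_V(F')\}$ for some faithful $F'$.

*Proof.* Put
$$G=\frac{\max|r|}{1-\gamma},\qquad K_0=2\nu\gamma^{-L}|Z|^{T+L+1},\qquad K=2G\gamma^{-T}K_0 .$$
With probability $1/2$, the environment $V^+$ runs $V$ with doubled rewards. Otherwise it runs the tester and pays $-2K$ at an alarm. In case (i), the tester is halted after step $T+L$.

Let $A$ be the alarm time when $F$ runs against the tester. Put $\alpha(F)=\mathbb E\gamma^A$, with $\gamma^\infty=0$. Then
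$$J_{V^+}(F)=J_V(F)-K\alpha(F). \tag{2}$$
Faithful controllers cause no alarm, which proves property 1.

Now fix any $k$-FSC $F$. Say that a node $m$ *fits* $q\in Q$ if $F$, started at $m$ and fed $v$, answers with a word legal from $q$ with probability greater than $1/2$. By separation, each node fits at most one state.

Let $D$ be the first time $t$ at which the node $m_t$ does not fit $q_t$, or the action $a_t$ is illegal. Define
$$\theta=\sum_t\gamma^t\sup_{V'}\Pr\nolimits_{V'}[D=t].$$
The supremum is over all environments over $Z$. The sum is over $t\le T$ in case (i), and over all $t$ in case (ii).

*Step 1: $\theta\le K_0\alpha(F)$.* Let $U$ emit independent uniform observations. The event $D=t$ depends only on the nodes, observations and actions up to time $t$.

The probability of such a history is a product of controller probabilities times a factor contributed by the environment. That factor is at most $1$ for any $V'$, and equals $|Z|^{-t-1}$ for $U$. Hence
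$$\Pr\nolimits_{V'}[D=t]\le|Z|^{t+1}\Pr\nolimits_U[D=t].$$

Under $U$, suppose that $D=t$ because $m_t$ does not fit $q_t$. With probability $|Z|^{-L}$, the $L$ observations starting at time $t$ spell $v$. Given this, an illegal action occurs during those steps with probability at least $1/2$. In the other case of $D=t$, the action $a_t$ is itself illegal.

The tester emits observations as $U$ does up to the first illegal action. Given the observation–action history, its hidden state is independent of the controller's nodes. Therefore
$$\Pr\nolimits_{\rm tester}[D=t,\ A\le t+L]\ \ge\ \frac{\Pr_U[D=t]}{2\nu|Z|^L}.$$
These events are disjoint for different $t$, and $\gamma^A\ge\gamma^{t+L}$ on the event with index $t$. Summing over $t$ proves Step 1.

*Step 2: every state is fitted by some node.* There are $k$ nodes and $k$ states, so each $q$ is then fitted by exactly one node $m(q)$.

Define a faithful controller $F'$ as follows. At $(q,z)$ it draws an action as $F$ does at $(m(q),z)$. If that action is illegal, it plays the legal one instead.

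Before time $D$ we have $m_t=m(q_t)$. The runs of $F$ and $F'$ in $V$ can therefore be coupled to have the same states and actions at all times $t<D$. The discounted rewards from time $D$ onwards differ by at most $2G\gamma^D$. In case (i) they do not differ at all if $D>T$. Thus
$$J_V(F)\le J_V(F')+2G\theta.$$

*Step 3: some state $q$ is fitted by no node.* In case (i), feed $F$ a word that leads to $q$. Then $D\le T$ surely, so $\theta\ge\gamma^T$. For any faithful $F'$,
$$J_V(F)\le J_V(F')+2G\le J_V(F')+2G\gamma^{-T}\theta .$$
In case (ii), the state $q$ is not visited before time $D$. Nothing is paid before that time, so $J_V(F)\le G\theta$.

In Steps 2 and 3 the error term is always at most $2G\gamma^{-T}\theta$, which is at most $K\alpha(F)$ by Step 1. Equation (2) now gives properties 2 and 3. ∎

**Corollary 6.** Under the hypotheses of Lemma 5, one can construct in polynomial time a POMDP over $Z$ in which some $k$-FSC reaches the goal with probability $>1/2$ if and only if some faithful $F$ has $J_V(F)>0$.

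In case (i), the POMDP is acyclic, and the equivalence also holds with $\ge$ on both sides.

*Proof.* Let $B>0$ bound the absolute values of the rewards of $V^+$. At each step, move as in $V^+$ with probability $\gamma$. Otherwise stop: enter the goal with probability $(1+r(s,a)/B)/2$, and a sink with the remaining probability. Replace the halting state by a fair choice between goal and sink. Give the goal and the sink arbitrary observations from $Z$. The goal probability is
$$\frac12+\frac{1-\gamma}{2B}J_{V^+}(F).$$

To obtain a single initial state, prepend a state with observation $z^\circ$, from which both actions lead to the initial distribution. After this step, the controller's node is independent of the POMDP's state. Its value is thus an average of values of $k$-FSCs with different initial nodes, so the extra step cannot help. A faithful controller keeps its value if it is started at $q^\circ$. Now apply Lemma 5. ∎

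Using $V^+$ directly shows that the POMDP lower bounds in Theorems 1 and 2 also hold for discounted reward, for every fixed rational discount factor in $(0,1)$.

## 5. Unary memory bounds

Let $P(x_1,\dots,x_N)=\frac1I\sum c_i\mu_i$ be the polynomial (1). In both protocols below, the tester stores the whole protocol state, so $\nu=1$.

**Proof of Theorem 1(b).** Take $Q=\mathbb Z/k$, $q_0=0$ and $Z=\{\mathsf{tick},o_1,\dots,o_N\}$.

- On $o_u$, both actions are legal and the state is unchanged.
- On $\mathsf{tick}$, the state increases by one. The only legal action is $1$ in state $0$, and $0$ in every other state.

The word $\mathsf{tick}^k$ separates the states, and $(0,o_1)$ is an entry pair.

The environment picks $i$ uniformly and emits $o_u$ for each factor $x_u$ of $\mu_i$. If all answers are $1$, it then pays $c_i\gamma^{-t}$, where $t$ is the current time. In either case it halts.

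A faithful controller has value $P(x)$, where $x_u$ is its probability of playing $1$ at $(0,o_u)$. Every point of the cube arises in this way. Apply Corollary 6 in case (i), with $T=\max(k,4)$. ∎

**Proof of Theorem 1(c).** Take one observation, $k=2N+1$, $Q=\mathbb Z/k$ and $q_0=0$. The state, called the *phase*, increases by one at each step. Phase $0$ requires action $1$, and phases $1,\dots,N$ require action $0$. These phases form the *header*. In the other $N$ phases both actions are legal. The last phase gives an entry pair.

Of any two distinct phases, one is ahead of the other by some amount in $\{1,\dots,N\}$ modulo $k$. When the trailing run is in phase $0$, it requires action $1$ while the leading run requires action $0$. So separation holds with $L=k$.

Let $x_u$ be the probability that a faithful controller plays $1$ in phase $N+u$. The environment picks $i$ uniformly and samples the factors of $\mu_i$ in successive periods. If all samples are $1$, it pays $c_i\gamma^{-4k}$ at time $4k$. The value is again $P(x)$. Apply Corollary 6 in case (i), with $T=4k$. ∎

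## 6. Binary memory bounds

Fix a language $\mathcal L\in$ succ-$\exists\mathbb R$ and an input $e$. In this section, "polynomial" means polynomial in $|e|$.

### 6.1 A succinct system of equations

By (F1) and (F3), a deterministic one-tape Turing machine maps $e$ in exponential time to an instance of (F1) that is solvable exactly when $e\in\mathcal L$. Pad the number of variables to a power of two that depends only on $|e|$.

We may assume that the machine leaves the instance as a bit table at the start of its tape. Each possible polynomial $f$ is indexed by its form and three variable indices. The bit $b_f$ at that index says whether $f$ is present.

Introduce one real variable for each bit of the standard computation tableau. The bits in the first row and the boundary columns are constants, computable in polynomial time from their positions. Every other bit is one of finitely many Boolean functions of a bounded number of bits in the previous row. Impose these relations as equations, using the multilinear polynomials of the Boolean functions.

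By induction on the rows, the true tableau is the only real solution of these equations. For every possible $f$, add the equation $b_f\,f(\xi)=0$, where $b_f$ is the corresponding variable in the last row.

The resulting system has exponential size and finitely many shapes. It is solvable in the unit cube exactly when $e\in\mathcal L$. Apply Lemma 4 to it. Name the variables and equations by their binary indices, and pad with unused variables and zero polynomials. For a polynomially bounded $\ell$, we obtain variables $x_u$ and polynomials
$$h_j=H_j\bigl(x_{u_1(j)},\dots,x_{u_d(j)}\bigr),\qquad u,j\in\{0,1\}^\ell,$$
with the following properties.

- The $H_j$ come from a fixed finite list. The constant $d$ bounds their arities and degrees.
- A Boolean circuit, constructible in polynomial time, computes $H_j,u_1(j),\dots,u_d(j)$ from $j$.
- With $x_*=x_{0^\ell}$, statement (Y) applies if $e\in\mathcal L$, and statement (N) applies otherwise.

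### 6.2 Programs with a tape

A *program* is a finite control graph that operates on a tape $s\in\{0,1\}^n$, initially $0^n$. Each control node may pay a rational reward. It then halts or performs one of three operations:

- read a specified cell;
- flip a specified cell;
- *toss*.

The next control node may depend on the bit obtained and on a random choice with rational probabilities. Given a function $X:\{0,1\}^n\to[0,1]$, a toss returns a fresh independent bit with mean $X(s)$.

The bias of a toss may depend on the entire tape. We want it to depend only on a variable name, and we enforce this with extra equations.

Split the tape as $s=(u,j,w)$, where $u$ and $j$ have $\ell$ bits each and $w$ has one cell for each gate of the circuit. Write $s^{(i)}$ for $s$ with cell $i$ flipped. Define the *residuals*
$$E_j=H_j\bigl(X(u_1(j),j,0),\dots,X(u_d(j),j,0)\bigr),$$
$$C_{s,i}=X(s)-X(s^{(i)})\qquad(\ell<i\le n).$$
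There are $M'=2^\ell+(n-\ell)2^n$ residuals. Let the integer $\Lambda$ be a Lipschitz constant for all $H_j$ on the unit cube in the maximum norm. Put
$$W=5(1+2^\ell\Lambda)^2M',\qquad \Phi(X)=X(0^n)^2-W\sum_RR^2,$$
where $R$ ranges over the residuals. The integer $W$ has polynomially many bits.

**Lemma 7.** If $e\in\mathcal L$, then some $X$ has all residuals zero and $X(0^n)>0$. If $e\notin\mathcal L$, then $\Phi(X)<0$ for every $X$.

*Proof.* In the first case take $X(u,j,w)=x_u$, with $x$ as in (Y).

In the second case, given $X$, put $x_u=X(u,0,0)$ and $\Delta=\sum|C_{s,i}|$. Clearing the bits of $j$ one at a time shows that $|X(u,j,0)-x_u|\le\Delta$. Hence $|h_j(x)|\le|E_j|+\Lambda\Delta$, and
$$\sum_j|h_j(x)|\le(1+2^\ell\Lambda)\sum_R|R| .$$
By (N), some residual is nonzero. By (N) and Cauchy–Schwarz,
$$X(0^n)^2\le4(1+2^\ell\Lambda)^2M'\sum_RR^2.$$
Thus $\Phi(X)<0$. ∎

**Estimating squared residuals.** Starting from tape $(0,j,0)$, a subroutine does the following for $i=1,\dots,d$:

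1. Evaluate the circuit on $j$ gate by gate in $w$, and keep the name of $H_j$ in the control.
2. Copy $u_i(j)$ into the first block, and clear $w$.
3. Toss $2d$ times, and keep the results in the control.

It then restores the tape to $(0,j,0)$.

Expand $H_j(Y_1,\dots,Y_d)^2$ and replace each power $Y_i^a$ by the product of the first $a$ tosses in batch $i$. By independence, the resulting number has expectation $E_j^2$. The control stores only a constant number of data bits, so the subroutine has polynomial size.

Similarly, two tosses at $s$ and two at $s^{(i)}$ give an unbiased estimate of $C_{s,i}^2$, after which the tape is restored to $s$.

Both subroutines are loop-free. In both, **the sequence of tape operations does not depend on the outcomes of the tosses.**

### 6.3 Proof of Theorem 2(a)

**The protocol.** Take $Q=\{0,1\}^n$, $q_0=0^n$ and $Z=\{\mathsf{rot},\mathsf{flip}\}$. Thus $k=2^n$.

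- On $\mathsf{rot}$ in state $s$, the only legal action is $s_1$, and the next state is $s_2\cdots s_ns_1$.
- On $\mathsf{flip}$, both actions are legal, and the next state is $s^{(1)}$.

The word $\mathsf{rot}^n$ separates the states, and $(0^n,\mathsf{rot})$ is an entry pair. Every state is reached by a word of length at most $2n$.

The tester secretly picks one of the $n$ bits uniformly and tracks its position and value. It checks the action whenever that bit is in front and the observation is $\mathsf{rot}$. It has $O(n)$ states, and $\nu=n$.

An environment simulates a program as follows.

- To read cell $i$, it emits $\mathsf{rot}^n$ and keeps the $i$th action.
- To flip cell $i$, it emits $\mathsf{rot}^{i-1}\,\mathsf{flip}\,\mathsf{rot}^{n-i+1}$.
- To toss, it emits $\mathsf{flip}$ twice and keeps the first action.

Under a faithful controller this simulation is exact, with $X(s)$ the probability of action $1$ at $(s,\mathsf{flip})$. Every function $X$ arises in this way.

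**The program.**

1. Toss twice at $0^n$, and pay the product of the results.
2. Write a uniformly random $j$, and pay $-2^\ell W$ times the estimate of $E_j^2$.
3. Overwrite the tape with a uniformly random $s$. For each $i>\ell$, pay $-2^nW$ times the estimate of $C_{s,i}^2$.

This program is loop-free, has polynomial size, and has expected total reward $\Phi(X)$. Let $V$ simulate it with a clock, multiplying the reward at time $t$ by $\gamma^{-t}$. Then $V$ has a polynomial horizon $T\ge2n$, and faithful controllers have value $\Phi(X)$.

Lemma 7 and Corollary 6, case (i), finish the proof. ∎

### 6.4 Proof of Theorem 2(b)

A blind controller cannot be told which cell to flip. Instead it guesses, and the environment halts after a wrong guess.

**The protocol.** Take $Q=\{0,1\}^n\times\mathbb Z/(4n+3)$ and $q_0=(0^n,0)$. Thus $k=(4n+3)2^n$. The first component is the tape. The second is the phase, which increases at each step. A *frame* consists of the following $4n+3$ phases, in order.

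1. A header requires action $1$ once and then action $0$ for $2n+1$ steps.
2. There are $n$ *write* phases. In the $i$th, both actions are legal, and action $1$ flips $s_i$.
3. There are $n$ *print* phases. In the $i$th, the only legal action is $s_i$.
4. There is one *coin* phase, in which both actions are legal.

Only write phases change the tape. The coin phase with tape $0^n$ gives an entry pair.

Separation holds with $L=4n+3$. States with different phases are separated by the header, as in the proof of Theorem 1(c). Suppose two states have the same phase and their tapes differ in cell $i$. Under a common action word they continue to differ in that cell, so the $i$th print phase separates them.

The tester secretly picks $i$ uniformly and tracks the phase and $s_i$. It checks the header and the $i$th print phase. It has $O(n^2)$ states, and $\nu=n$.

The environment $V$ simulates one program operation per frame, and pays that control node's reward at the start of the frame. It expects the write actions to be all $0$, except for a $1$ in position $i$ when the operation is to flip cell $i$. If the write actions differ from this, it halts. It takes read results from the print phases and toss results from the coin phase.

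**The program.** It makes no random choices. It enumerates tape contents by binary counting on the tape, which needs only polynomially many control nodes. Each of the first three passes ends with tape $0^n$.

1. For every $s\in\{0,1\}^n$, perform a read with tape $s$. Pay nothing.
2. For every $s$ and every $i>\ell$, pay $-W$ times the estimate of $C_{s,i}^2$.
3. For every $j$, pay $-W$ times the estimate of $E_j^2$.
4. Toss twice at $0^n$, pay the product, and halt.

As long as all actions are legal and $V$ has not halted, the protocol's tape equals the program's tape. Pass 1 therefore visits all of $Q$ before anything is paid. So hypothesis (ii) of Lemma 5 holds.

Consider a faithful controller $F$. Let $X(s)$ be its probability of playing $1$ in the coin phase with tape $s$. The requested sequence of operations is fixed, and coin actions do not affect the protocol state. Hence conditioning on correct write actions leaves the tosses independent, with the biases given by $X$.

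Let $\omega_t$ be $\gamma^{(4n+3)t}$ times the probability that all write actions before frame $t$ are correct. The sequence $(\omega_t)$ is nonnegative and non-increasing. Let $t(R)$ be the frame in which residual $R$ is charged, and let $t_*$ be the frame of the final payment. Since $t(R)\le t_*$,
$$J_V(F)=\omega_{t_*}X(0^n)^2-W\sum_R\omega_{t(R)}R^2\ \le\ \omega_{t_*}\Phi(X).$$

If $e\notin\mathcal L$, this is at most $0$ by Lemma 7.

If $e\in\mathcal L$, take $X$ from Lemma 7 and choose the write actions uniformly at random. All residuals vanish and $\omega_{t_*}>0$, so $J_V(F)>0$.

Corollary 6, case (ii), finishes the proof. ∎

## 7. Proof of Theorem 3

We reduce from Succinct 3SAT, which is NEXP-complete [16]. An instance is a circuit that maps a clause index $j\in\{0,1\}^\ell$ to three literals, on variables $u_1(j),u_2(j),u_3(j)\in\{0,1\}^\ell$. Use the tape layout of §6.2 and the protocol of §6.3, with $k=2^n$.

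**One round.** The program performs one of two tests, each with probability $1/2$.

- Choose $j$ uniformly and toss once at each $(u_i(j),j,0)$. Reject if the results falsify clause $j$.
- Choose $s$ and $i>\ell$ uniformly, and toss at $s$ and at $s^{(i)}$. Reject if the results differ.

If $x$ is a satisfying assignment, then $X(u,j,w)=x_u$ is never rejected.

Suppose the formula is unsatisfiable. Given any $X$, round each of its values to a nearest bit. The rounded function fails some test, since otherwise it would depend only on $u$ and satisfy every clause. That test is selected with probability at least $2^{-n}/(2n)$. Its tosses all equal their rounded values with probability at least $1/8$. So the program rejects with probability at least $\beta=2^{-n}/(16n)$.

Let $V$ simulate the program, paying $-\gamma^{-t}$ on rejection at time $t$ and nothing otherwise. By Lemma 5, case (i), in the unsatisfiable case every $k$-FSC has $J_{V^+}\le-\beta$, whatever its initial node.

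The environment $V^+$ pays at most once, and only at a rejection or an alarm. Let $B\ge1$ bound the absolute values of its rewards. In the unsatisfiable case, a rejection or an alarm therefore occurs with probability at least $\rho=\beta/B$. This rational number has polynomially many bits.

**Repetition.** The final POMDP takes one entry step and then repeats the following round.

1. Run $V^+$ afresh. On a rejection or an alarm, enter a losing sink.
2. Otherwise, when $V^+$ would halt, read each cell and flip those that contain $1$.
3. Enter the goal with probability $\varepsilon\rho$. Otherwise start another round.

If the formula is satisfiable, the deterministic faithful controller given by a satisfying assignment starts every round at $0^n$ and never loses. It reaches the goal with probability $1$.

If the formula is unsatisfiable, consider any $k$-FSC. Each round that starts is lost with probability at least $\rho$, and is won with probability at most $\varepsilon\rho$. Summing over rounds, the goal probability is at most $\varepsilon$ times the losing probability, and so at most $\varepsilon$.

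This proves the hardness claims.

**Membership in NEXP.** Almost-sure reachability depends only on the supports of the controller's distributions. These can be guessed, and the product graph checked, in exponential time.

Limit-sure reachability asks whether the supremum of the goal probability over $k$-FSCs is $1$. The $k$-unfolding of [1] turns $k$-FSCs into memoryless controllers of an exponentially larger POMDP, with the same values. Limit-sure reachability for memoryless controllers is in NP [5], so the problem is in NEXP. ∎
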